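\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}
\usepackage{hyperref}
\usepackage{fullpage}

\newcommand{\ms}[1]{\mathscr{#1}}
\newcommand{\cO}{\ms O}
\newcommand{\bP}{\mathbf P}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\E}{\mathsf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\sHom}{\ms H\!om}
\newcommand{\condC}{(\textbf C)}
\newcommand{\condCC}{(\textbf C\(\star\))}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\title{Clifford algebras of finite morphisms: existence and realization}
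\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct the Clifford algebra of any finite, finitely presented morphism
whose target is proper, flat and finitely presented over the base. Up to Morita
equivalence, the algebras so obtained are exactly the finitely presented
algebras with involution. All of them come from triple covers, and over a local
ring from triple covers of smooth curves.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper has two aims: to remove the cohomological hypotheses from the
existence theorem for the Clifford algebra of a finite morphism, and to prove a
converse describing the algebras that occur.

Roby \cite{Roby} attached an associative algebra to a form $f$ of degree $d$,
and Pappacena \cite{Papp} extended the definition from $t^d-f$ to other
homogeneous polynomials monic in $t$. Krashen and Lieblich \cite{KL} showed
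that these algebras belong to a finite morphism $\phi:X\to Y$ of schemes over a
base $S$. Under a base change hypothesis, their condition \condC, they
construct an $\cO_S$-algebra $\ms C_\phi$ whose homomorphisms to a locally free
algebra $\ms B$ correspond to homomorphisms $\phi_*\cO_X\to\ms B|_Y$
\cite[Theorem~2.2.8]{KL}. They leave open whether $\ms C_\phi$ is itself locally
free, and hence whether their functor is representable.

We first show that if $Y$ is proper, flat and finitely presented over $S$, then
condition \condC\ is unnecessary and the universal property holds for all
quasi-coherent algebras. If $\phi$ is finite and finitely presented, then
$\ms C_\phi$ is locally finitely presented and has an involution. Our main result
is that, up to passing to matrices, there is no other restriction.
\emph{For every commutative ring $R$, every finitely presented $R$-algebra $B$
with involution and every $d\geq3$, the algebra $M_{12d}(B)$ is the Clifford
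algebra of a cover of degree $d$ of a smooth projective $R$-scheme. If $R$ is
local, for instance any field, one can take a cover of smooth projective
curves.} Neither the bound on $d$ nor the word ``local'' can be dropped. For
$d=3$ our covers satisfy the hypotheses of Krashen and Lieblich, so both of the
questions above have negative answers.

Representations of $\ms C_\phi$ correspond to Ulrich sheaves, that is, to
sheaves on $X$ with trivial direct image. Mondal and Mukherjee \cite{MM} have
developed this correspondence for families of hypersurfaces. Biswas and Pine
\cite[Question~1.1]{BP} ask which finite morphisms have a nonzero Ulrich sheaf,
and give a criterion in terms of linear algebra for a class of abelian covers.
We show that for triple covers of smooth curves the question is undecidable. We
also find every affine scheme of finite type as a moduli space of Ulrich
bundles on a curve, in the spirit of Vakil's Murphy's law \cite{Vakil}.

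\subsection{Structure of paper}
Section~\ref{sec:existence} states the two main theorems
(Theorems~\ref{existence} and~\ref{realization}) and proves the first.
Section~\ref{sec:realization} constructs a cover with prescribed Clifford
algebra over any ring. It starts from the projection of a determinantal
hypersurface and blows up finitely many points, each of which forces one
element of the algebra to be idempotent. Section~\ref{sec:reps} extends to any
base the Azumaya theorem that \cite{KL} proves over a field.
Section~\ref{sec:curves} cuts our covers down to curves, treats degree $2$, and
gives the applications to Ulrich bundles. The Bertini theorem needed there is
proved in Appendix~\ref{sec:bertini}.

\section{Existence and its converse}\label{sec:existence}

\subsection{Notation}
Algebras are associative and unital, and may be zero. An \emph{involution} is
an anti-automorphism, linear over the base, whose square is the identity. We
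write $\E_{ij}$ for matrix units and $\bP(W)$ for the space of lines in $W$.
Throughout, $\phi:X\to Y$ is a morphism of $S$-schemes, $\ms A=\phi_*\cO_X$, and
$\pi:Y\to S$ is the structure map.

We use the following terms from \cite{KL}. A vector bundle $\ms N$ on $Y$ is
\emph{friendly} if $\pi_*(\ms N^\vee)$ is finite locally free and commutes with
all base changes. Condition \condC\ asks that $\ms A$ and $\ms A\otimes\ms A$ be
friendly. Condition \condCC\ asks in addition that $\cO_Y$ be friendly, that
$\pi$ be proper, flat and finitely presented, and that $\phi$ be finite locally
free and surjective.

\subsection{The Clifford functor on all algebras}
For a quasi-coherent $\cO_S$-algebra $\ms B$, put
\[\ms F_\phi(\ms B)=\pi_*\sHom_{\cO_Y\text{-alg}}(\ms A,\pi^*\ms B).\]
The Clifford functor of \cite{KL} is the restriction of $\ms F_\phi$ to locally
free algebras.

\begin{thm}\label{existence}
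Let $\pi:Y\to S$ be proper and finitely presented.
\begin{enumerate}[1. ]
\item If $\pi$ is flat and $\phi$ is quasi-compact and quasi-separated, then
$\ms F_\phi$ is represented by a quasi-coherent algebra $\ms C_\phi$, and
$\ms C_\phi$ has an involution. If $\phi$ is affine, the formation of $\ms C_\phi$
commutes with all base changes. If $\phi$ is finite and finitely presented,
$\ms C_\phi$ is locally finitely presented as an algebra.
\item If $S$ is affine and $\pi$ is not flat, then there is a finite, finitely
presented $\phi$ for which $\ms F_\phi$ is not representable.
\end{enumerate}
\end{thm}

\begin{thm}\label{realization}
Let $R$ be a commutative ring, $B$ a finitely presented $R$-algebra admitting
an involution, and $d\geq3$. There is a finite locally free morphism
$\phi:X\to Y$ of degree $d$ with
\[\ms C_\phi\cong M_{12d}(B),\]
such that $Y$ is smooth and projective over $R$, the fibers of $X$ over $R$ are
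geometrically integral and normal, and \condCC\ holds if $d=3$. If $R$ is local,
one may require in addition that $X$ and $Y$ be smooth curves over $R$.
\end{thm}

Theorem~\ref{realization} is proved in Sections~\ref{sec:realization}
and~\ref{sec:cutting}. It applies to finitely presented commutative algebras,
to Weyl algebras, to group algebras of finitely presented groups, and to
$B\times B^{\mathrm{op}}$ for any finitely presented $B$. For example
$M_{36}(\Z/2)$ is a Clifford algebra over $\Z$, so \condCC\ does not imply that
$\ms C_\phi$ is flat. Nor can one always replace $\ms C_\phi$ by another algebra
which is locally free.

\begin{example}
Let $k$ be a field and $R=k[\varepsilon]/(\varepsilon^2)$. There is a triple
cover of smooth projective $R$-curves satisfying \condCC\ whose Clifford
functor, in the sense of \cite{KL}, is not represented by any locally free
algebra.
\end{example}
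\begin{proof}
Choose $\phi$ with $\ms C_\phi=C=M_{36}(R[x]/(x^2,\varepsilon x))$. Suppose that
$C'$ is $R$-free and that $C\to C'$ is universal among homomorphisms to
$R$-free algebras. The image of $x$ is killed by $\varepsilon$, so it equals
$\varepsilon y$ for some $y\in C'$. The map $C\to M_{36}(R[s])$ with
$x\mapsto\varepsilon s$ factors through $C'$, and sends $y$ to an element
congruent to $s$ modulo $\varepsilon$. The substitutions $s=0$ and
$s=\varepsilon$ now give two maps $C'\to M_{36}(R)$ which agree on $C$ but not on
$y$. This contradicts universality.
\end{proof}

\subsection{Construction of the algebra}
We use the generators and relations of \cite{KL}, with the module
$(\pi_*\ms N^\vee)^\vee$ replaced by a module that goes back to Grothendieck.

\begin{lem}\label{adjoint}
Let $\pi$ be proper, flat and finitely presented. For each quasi-coherent
$\ms N$ on $Y$ there is a quasi-coherent $\pi_\#\ms N$ on $S$ with natural
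bijections
\[\Hom_T((\pi_\#\ms N)_T,\ms M)=\Hom_{Y_T}(\ms N_T,\pi_T^*\ms M)\]
for all $T\to S$ and all quasi-coherent $\ms M$ on $T$. If $\ms N$ is finitely
presented, so is $\pi_\#\ms N$.
\end{lem}
\begin{proof}
For finitely presented $\ms N$ this is \cite[(1.1)]{AK}. If $S$ is affine, any
$\ms N$ is a filtered colimit of finitely presented sheaves $\ms N_i$, and we take
the colimit of the $\pi_\#\ms N_i$. These modules glue by their universal
property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{existence}]
For part 1, the algebra $\ms A$ is quasi-coherent. Let $\ms T$ be the tensor
algebra of $\pi_\#\ms A$. It carries a universal $\cO_Y$-linear map
$\eta:\ms A\to\pi^*\ms T$. The maps
\[1\mapsto\eta(1)-1,\qquad a\otimes a'\mapsto\eta(aa')-\eta(a)\eta(a')\]
correspond to maps from $\pi_\#\cO_Y$ and $\pi_\#(\ms A\otimes\ms A)$ to $\ms T$.
Let $\ms C_\phi$ be the quotient of $\ms T$ by the ideal that their images
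generate. By Lemma~\ref{adjoint}, a homomorphism $\ms T\to\ms B$ kills this ideal
exactly when the associated map $\ms A\to\pi^*\ms B$ is unital and
multiplicative. So $\ms C_\phi$ represents $\ms F_\phi$. The assertions about base
change and finite presentation follow from the lemma, since $\ms A$ commutes with
base change when $\phi$ is affine. As $\ms A$ is commutative, $\eta$ also defines a
homomorphism to $\pi^*\ms C_\phi^{\mathrm{op}}$. The resulting anti-endomorphism of
$\ms C_\phi$ fixes the generators, so it is an involution.

For part 2, choose an injection $\ms M\to\ms M'$ whose pullback to $Y$ has a
nonzero kernel, and a nonzero map from a finitely presented $\ms N$ to this
kernel. Take $\ms A=\cO_Y\oplus\ms N$ with $\ms N^2=0$. Then
$\ms F_\phi(\cO_S\oplus\ms M)\to\ms F_\phi(\cO_S\oplus\ms M')$ is not injective,
whereas a representable functor preserves injections.
\end{proof}

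\begin{rem}\label{friendly}
If $\ms N$ is friendly, base change to $\Spec(\cO_S\oplus\ms M)$ shows that
$\pi_\#\ms N=(\pi_*\ms N^\vee)^\vee$. Conversely, by Lemma~\ref{adjoint} a vector
bundle $\ms N$ is friendly if $\pi_\#\ms N$ is locally free. Thus for the triple
covers of Theorem~\ref{realization}, our algebra is the one defined in
\cite{KL}. The same observation shows that our construction works for arbitrary
$\pi$ if $\cO_Y$, $\ms A$ and $\ms A\otimes\ms A$ are friendly.
\end{rem}

\section{Covers with prescribed Clifford algebra}\label{sec:realization}

Fix a commutative ring $R$ and an integer $d\geq3$. Rows and columns of
$d\times d$ matrices are numbered from $0$.

\subsection{Factorizations of a determinant}
Let $K$ be a free $R$-module of finite rank, to be chosen later, and put
\[W=\bigoplus_{i=0}^{d-1}Re_i\ \oplus\ \bigoplus_{i=1}^{d-1}(Rx_i\oplus Ry_i)\ \oplus\ K.\]
Write $\alpha_i,\beta_i,\gamma_i$ for the coordinates dual to $e_i,x_i,y_i$. Define
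a linear map $A:W\to M_d(R)$ by $A(e_i)=\E_{ii}$, $A(x_i)=\E_{0i}$,
$A(y_i)=\E_{i0}$ and $A(K)=0$. Its determinant is the form
\begin{equation}\label{eq:N}
N=\alpha_0\alpha_1\cdots\alpha_{d-1}-\sum_{i\geq1}\beta_i\gamma_i\prod_{j\neq0,i}\alpha_j.
\end{equation}
Put $\one=\sum e_i$. A \emph{base point} is a vector $o\in\one+K$; thus $A(o)=1$.

A polynomial $g$ on $W$, with coefficients in any $R$-module, is \emph{affine
along} $p\in W$ if $g(w+sp)$ has degree at most $1$ in $s$. We then write
$g(w+sp)=g(w)+s\,\partial_pg(w)$. All identities involving a variable $w\in W$ are
meant as identities of polynomials.

\begin{defn}
A vector $p=e_i+\xi$ is \emph{special} if all $\alpha_j(\xi)$ and all
$\beta_j(\xi)\gamma_j(\xi)$ vanish, and either $i=0$ or $\xi\in Rx_i+Ry_i+K$.
\end{defn}

For special $p$ we have $\tr A(p)=1$, and \eqref{eq:N} shows that $N$ is affine
along $p$.

\begin{defn}
A \emph{factorization} in an $R$-algebra $D$ is a linear map $\rho:W\to D$ for
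which there is a $D$-valued form $\rho^\#$ of degree $d-1$ with
$\rho\rho^\#=\rho^\#\rho=N$. It is \emph{adapted} to a special vector $p$ if $\rho^\#$
is affine along $p$. For a set $\Sigma$ of special vectors, $F_\Sigma(D)$ denotes
the set of factorizations adapted to every $p\in\Sigma$, modulo left
multiplication by $D^\times$.
\end{defn}

The form $\rho^\#$ is unique, because $N$ is a nonzerodivisor on $D$-valued
polynomials. Replacing $\rho$ by $g\rho$ replaces $\rho^\#$ by $\rho^\#g^{-1}$, so the
definition makes sense. For any base point $o$, each class in $F_\Sigma(D)$ has
exactly one member with $\rho(o)=1$. We will use one base point for the geometry
and another for the algebra.

Given $o$ and a linear map $\rho$ with $\rho(o)=1$, define forms $f_l$ and $h_l$ by
\[N(to-w)=t^d+f_1(w)t^{d-1}+\dots+f_d(w),\qquad h_0=1,\quad h_l=\rho h_{l-1}+f_l.\]
Division by $t-\rho(w)$ shows that $\rho$ is a factorization if and only if
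$h_d=0$, and that in this case
\begin{equation}\label{eq:adj}
\rho^\#(to-w)=\sum_{l=0}^{d-1}h_l(w)\,t^{d-1-l}.
\end{equation}

\begin{lem}\label{idempotent}
Let $\rho$ be a factorization with $\rho(o)=1$, let $p$ be special, and put
$P=\rho(p)$. Then $\rho$ is adapted to $p$ if and only if $P^2=P$. In that case
\begin{equation}\label{eq:sandwich}
P\rho(w)P=\tr\bigl(A(p)A(w)\bigr)P.
\end{equation}
\end{lem}
\begin{proof}
The $f_l$ are affine along $p$, and $f_1(p)=-1$. By \eqref{eq:adj}, $\rho$ is adapted
to $p$ exactly when $h_1,\dots,h_{d-1}$ are affine along $p$. The coefficient of
$s^2$ in $h_2(w+sp)$ is $P^2-P$, which gives one implication since $d\geq3$.

Suppose that $P^2=P$ and, inductively, that $h_{l-1}$ is affine along $p$. Then
$h_l(w+sp)$ has degree at most $2$ in $s$, and the coefficient of $s^2$ is
$P\,\partial_ph_{l-1}$. Evaluate the identity
\[0=h_d=\rho^{d-l}h_l+f_{l+1}\rho^{d-l-1}+\dots+f_d\]
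at $w+sp$. The coefficient of $s^{d-l+2}$ is
$P^{d-l+1}\partial_ph_{l-1}=P\,\partial_ph_{l-1}$. So this vanishes, and $h_l$ is
affine along $p$.

Finally, expanding $\rho\rho^\#=\rho^\#\rho=N$ at $w+sp$ gives
$P\rho^\#+\rho\,\partial_p\rho^\#=\partial_pN$ and $(\partial_p\rho^\#)P=0$. Hence
\[P\rho^\#P=(\partial_pN)P=\tr\bigl(A(p)\adj A\bigr)P.\]
Evaluate at $to-w$ and take coefficients of $t^{d-2}$. This gives
$P(\rho(w)+f_1(w))P=\tr\bigl(A(p)(A(w)+f_1(w))\bigr)P$, which is \eqref{eq:sandwich}.
\end{proof}

\begin{lem}\label{peirce}
Let $\rho$ be a factorization with $\rho(\one)=1$, adapted to every $e_i$. Then the
$\rho(e_i)$ are orthogonal idempotents with sum $1$. Let $\xi\in W$ have all
$\alpha_j(\xi)=0$, and put $\xi_{jl}=\rho(e_j)\rho(\xi)\rho(e_l)$. Then $\xi_{jj}=0$ for
all $j$, and the following hold.
\begin{enumerate}[1. ]
\item If $\rho$ is adapted to a special vector $e_i+\xi$, then
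$\xi_{jl}=\xi_{ji}\xi_{il}$ for all $j,l\neq i$.
\item If $\rho$ is adapted to special vectors $e_i+\xi$ and $e_j+\xi$ with $i\neq j$,
then $\rho(\xi)=\xi_{ij}+\xi_{ji}$ and $\xi_{ij}\xi_{ji}=\xi_{ji}\xi_{ij}=0$.
\item If $\xi\in K$ and $\rho$ is adapted to $e_0+\xi$, $e_1+\xi$ and $e_2+\xi$, then
$\rho(\xi)=0$.
\end{enumerate}
\end{lem}
\begin{proof}
On the span of the $e_i$, the form $\rho^\#$ has degree at most $1$ in each
variable, so it equals $\sum_i\sigma_i\prod_{j\neq i}\alpha_j$ with $\sigma_i\in D$.
There $\rho\rho^\#=\prod\alpha_j$, whence $\rho(e_j)\sigma_i=0$ for $j\neq i$. Since
$\sum\rho(e_j)=1$ and $\sum\sigma_i=\rho^\#(\one)=1$, we get
$\rho(e_j)=\rho(e_j)\sigma_j=\sigma_j$. This proves the first assertion.

Equation \eqref{eq:sandwich} with $p=e_j$ and $w=\xi$ gives $\xi_{jj}=0$. With
$p=e_i+\xi$ and $w=e_i$ it gives part 1. In part 2, applying part 1 to both
vectors gives $\xi_{ij}\xi_{ji}=\xi_{ji}\xi_{ij}=0$, and for $l\neq i,j$ it gives
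\[\xi_{il}=\xi_{ij}\xi_{jl}=\xi_{ij}\xi_{ji}\xi_{il}=0,\qquad
\xi_{li}=\xi_{lj}\xi_{ji}=\xi_{li}\xi_{ij}\xi_{ji}=0.\]
By part 1 again, only $\xi_{ij}$ and $\xi_{ji}$ can be nonzero. Part 3 follows by
applying part 2 to the pairs $(0,1)$ and $(0,2)$.
\end{proof}

\subsection{The cover attached to a set of special vectors}
Let $o$ be a base point. A special vector $p$ and the vector $o$ span a direct
summand of rank $2$ of $W$, so $p$ defines a section of $\bP(W/Ro)$.

\begin{prop}\label{cover}
Let $\Sigma$ be a finite set of special vectors defining disjoint sections of
$\bP(W/Ro)$. Let $Y$ be the blowup of these sections, with exceptional divisor
$E=\sum E_p$ and hyperplane class $H$. There is a finite locally free
$\phi:X\to Y$ of degree $d$ such that:
\begin{enumerate}[1. ]
\item $\ms C_\phi$ represents $F_\Sigma$;
\item $\ms A$ has a filtration with quotients $\cO_Y$ and $\cO_Y(-lH+(l-1)E)$ for
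$1\leq l\leq d-1$;
\item $\Omega_{X/Y}$ is locally cyclic, and for every field $k$ over $R$, the scheme
$X_k$ is integral, normal, and generically \'etale over $Y_k$.
\end{enumerate}
\end{prop}
\begin{proof}
Choose a complement $W'$ to $Ro$. Projection from $[o]$ makes the hypersurface
$\overline X=\{N=0\}\subset\bP(W)$ a finite cover of $\bP(W/Ro)$, with algebra locally
$\cO[t]/(t^d+f_1t^{d-1}+\dots+f_d)$. Let $\ms A_0$ be the pullback of this algebra to
$Y$. A homomorphism $\ms A_0\to\cO_Y\otimes D$ is determined by the image of $t$,
which is any element of
\[H^0(Y,\cO_Y(H)\otimes D)=\Hom(W',D)\]
satisfying the same equation as $t$. As in \cite[Appendix~A]{KL}, these
homomorphisms are therefore the factorizations with $\rho(o)=1$. Changing $W'$
adds a linear form to $t$ and does not change $\rho$.

We enlarge $\ms A_0$ along each $E_p$. For $p=e_i+\xi$, take $W'=\ker\alpha_j$ with
$j\neq i$, so that $p\in W'$. Near $E_p$, trivialize $\cO_Y(H)$ by $-f_1$. The
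tautological vector is then locally $w=p+zw'$, where $z$ is an equation of $E_p$
and $[w']$ identifies $E_p$ with $\bP(W'\cap\ker f_1)$. Note that $z$ is a
nonzerodivisor on $\cO_Y\otimes D$, and that a $D$-valued form of degree $l$ on
$W'$ becomes divisible by $z^{l-1}$ exactly when it is affine along $p$. In
particular the functions
\[a_l=z^{1-l}f_l(w)=\partial_pf_l(w')+zf_l(w')\]
are regular, and $a_1=-1$. Hence the binary form of degree $d$ given by
\[G(u)=zu^d+a_1u^{d-1}+\dots+a_d\]
cuts out a finite locally free subscheme of degree $d$ in the relative $\bP^1$.
Where $z$ is invertible, $t=zu$ identifies it with $\Spec\ms A_0$. Its algebra has
the classical basis (see \cite{Wood}) consisting of $1$ and
\[\zeta_l=zu^l+a_1u^{l-1}+\dots+a_l=z^{1-l}(t^l+f_1t^{l-1}+\dots+f_l),
\qquad 1\leq l\leq d-1.\]
Indeed, $\zeta_l-u^{l-d}G$ is a polynomial in $u^{-1}$, so $\zeta_l$ is regular on the
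subscheme, and the coboundaries $u^{l-d}G$ form a basis for $H^1$ of its ideal
sheaf $\cO(-d)$. The span of these elements in $\ms A_0[1/z]$ contains $\ms A_0$ and
does not depend on the choice of $z$. So we may glue to an algebra
$\ms A\supset\ms A_0$, and we put $X=\Spec\ms A$.

A homomorphism $\ms A_0\to\cO_Y\otimes D$ has at most one extension to $\ms A$. It has
one exactly when $z^{l-1}$ divides $h_l$ along every $E_p$ for all $l<d$, that is,
when $\rho$ is adapted to every $p\in\Sigma$. This proves part 1. Filtering by degree
in $t$ proves part 2.

For part 3, $\Omega_{X/Y}$ is locally cyclic because $X$ locally embeds in
$\bP^1_Y$. Now work over $k$. At a singular point of $\overline X$ we have
$\partial N/\partial\alpha_0=\alpha_1\cdots\alpha_{d-1}=0$. If only one factor $\alpha_i$
vanishes, the derivatives in $\beta_i$ and $\gamma_i$ give $\beta_i=\gamma_i=0$. If two
factors $\alpha_i,\alpha_j$ vanish, the derivative in $\alpha_j$ gives
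$\beta_i\gamma_i\prod_{l\neq0,i,j}\alpha_l=0$. So the singular locus has codimension at
least $3$ in $\bP(W)$, and $\overline X$ is normal and integral. Over $Y\setminus E$,
the scheme $X$ is open in $\overline X$.

On $E_p$, the form $G$ has a simple root at infinity, and
$G(u)=-(\partial_pN)(uo-w')$. The discriminant in $u$ of the monic polynomial
$(\partial_pN)(uo-w)$ is invariant under translating $w$ by multiples of $o$ and $p$.
It is not identically zero, because for $w=\sum\alpha_le_l$ the polynomial is
$\prod_{l\neq i}(u-\alpha_l)$. So $\phi$ is \'etale over the generic point of $E_p$, and
$X$ is regular in codimension $1$. The same diagonal vectors show that $\phi$ is
generically \'etale. Being finite and flat over $Y$, the scheme $X$ is
Cohen--Macaulay and has no component over $E$. Hence it is normal and integral.
\end{proof}

\subsection{Presentations by idempotents}
The next lemma puts $M_6(B)$ in a form that special vectors can express. Its
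proof adapts the argument of Jacobson and Rickart \cite{JR} for Jordan
homomorphisms of hermitian matrices. This is the only place where the
involution of $B$ is used.

\begin{lem}\label{presentation}
Let $B$ be a finitely presented $R$-algebra with involution. There are a module
$V=R1\oplus Rv_1\oplus\dots\oplus Rv_r\subset R\langle v_1,\dots,v_r\rangle$ and a finite
symmetric set $\mathcal R\subset V\times V$, containing every pair $(v_i,1-v_i)$, such
that
\[M_6(B)\cong R\langle v_1,\dots,v_r\rangle/(vv':(v,v')\in\mathcal R).\]
\end{lem}
\begin{proof}
Give the finitely presented algebra $B'=M_2(B)$ the involution
\[\begin{pmatrix}b_1&b_2\\b_3&b_4\end{pmatrix}^*=
\begin{pmatrix}b_4^*&b_2^*\\b_3^*&b_1^*\end{pmatrix}.\]
The matrices $a$ with at most one nonzero entry are closed under products and
under $*$, and they satisfy $aa^*=a^*a=0$. Choose a finite $*$-stable set of such
matrices which generates $B'$ and contains $0$, $\diag(1,0)$ and $\diag(0,1)$.
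Choose finitely many defining relations, of degree at most $L$ with $L\geq 1$.
Let $\mathcal S$ be the set of nonempty products of at most $L$ generators.

In $\Lambda=M_3(B')=M_6(B)$, put $\iota_i=\E_{ii}$, and put
$a[ij]=a\E_{ij}+a^*\E_{ji}$ for $i\neq j$. Send $v_1,\dots,v_r$ to the idempotents
$\iota_i+a[ij]$ with $a\in\mathcal S$. Let $U$ be the quotient of the free algebra by
\emph{all} products $vv'$ with $v,v'\in V$ and $vv'=v'v=0$ in $\Lambda$. It suffices
to show that $U\to\Lambda$ is an isomorphism, since finitely many of these relations
will then define the finitely presented algebra $\Lambda$.

Taking $v'=1$ shows that the images of $V$ in $U$ and in $\Lambda$ are isomorphic,
and we give their elements the same names. Such an element is idempotent, or
has square zero, in $U$ whenever it does in $\Lambda$. Likewise the $\iota_i$ are
orthogonal idempotents with sum $1$ in $U$. We now compute in $U$.

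Let $x=a[ij]$ with $a\in\mathcal S$. Then $x^2=0$, and $\iota_i+x$ and $\iota_j+x$ are
idempotent, so $x=\iota_ix+x\iota_i=\iota_jx+x\iota_j$. Therefore
\[a[ij]=\theta_{ij}(a)+\theta_{ji}(a^*),\qquad\text{where }\
\theta_{ij}(a)=\iota_i\,a[ij]\,\iota_j.\]
Each $\theta_{ij}$ is linear on the span of $\mathcal S$. If $i,j,l$ are distinct and
$a,a',aa'\in\mathcal S$, then $\iota_j+a[ij]+a'[jl]+(aa')[il]$ is idempotent. Indeed,
in $\Lambda$ it equals $cc^*$ for the column with $c_i=a$, $c_j=1$, $c_l=a'^*$, and
$c^*c=1$. Taking the $(i,l)$ component of its square gives
\begin{equation}\label{eq:mult}
\theta_{ij}(a)\theta_{jl}(a')=\theta_{il}(aa').
\end{equation}
By linearity, this also holds when $a$ or $a'$ or both are
$1=\diag(1,0)+\diag(0,1)$. The relation
$(\iota_i+\iota_j+1[ij])(\iota_i+\iota_j-1[ij])=0$ gives
$\theta_{ij}(1)\theta_{ji}(1)=\iota_i$. So the $\iota_i$ and $\theta_{ij}(1)$ are matrix
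units, and $U=M_3(U')$ for some algebra $U'$.

By \eqref{eq:mult} with $a=1$ or $a'=1$, we have $\theta_{ij}(a)=\theta(a)\E_{ij}$ for a
single unital linear map $\theta$ with values in $U'$. By \eqref{eq:mult} and the
choice of $L$, this map extends to a homomorphism $B'\to U'$. The resulting map
$\Lambda\to U$ is surjective, and its composite with $U\to\Lambda$ is the identity.
\end{proof}

\subsection{Choice of the special vectors}
Fix a presentation of $\Lambda=M_6(B)$ as in Lemma~\ref{presentation}. Let $K$
contain two copies $b(V)$ and $c(V)$ of $V$, and a further basis vector $m_*$.
Consider the following finite list $(p_\nu)$ of special vectors. In (a) and (c),
$v$ runs through $1,v_1,\dots,v_r$.
\begin{enumerate}[(a)]
\item $e_0+\xi$ and $e_i+\xi$, where $\xi=x_i$ or $\xi=y_i$; or $i=1$ and $\xi=b(v)$; or
$i=2$ and $\xi=c(v)$.
\item $e_0+x_i+x_j$ and $e_0+y_i+y_j$, for $1\leq i<j$.
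\item $e_0+b(v)+x_2$ and $e_0+y_1+c(v)$.
\item $e_0+y_1+b(1)+x_2+c(1)$.
\item $e_0+b(v)+c(v')$, for $(v,v')\in\mathcal R$.
\item $e_0+m_*$, $e_1+m_*$ and $e_2+m_*$.
\end{enumerate}
To move these points apart, we complete the definition of $K$ by adjoining three
basis vectors $m_{\nu1},m_{\nu2},m_{\nu3}$ for each index $\nu$. Let $\Sigma$ consist of
the vectors
\[\tilde p_\nu=p_\nu+m_{\nu1}+m_{\nu2}+m_{\nu3}\]
together with the \emph{grid points} $e_i$ and $e_i+m_{\nu j}$, for all $i,\nu,j$.

\begin{prop}\label{computation}
The functor $F_\Sigma$ is represented by $M_d(M_2(\Lambda))=M_{12d}(B)$.
\end{prop}
\begin{proof}
We first write down the universal factorization $\rho_0$. It kills $m_*$ and the
$m_{\nu j}$, and it sends $\sum\alpha_ie_i+\sum(\beta_ix_i+\gamma_iy_i)+b(v)+c(v')$ to
\[\sum_i\alpha_i\E_{ii}+\sum_{i\geq1}(U_i\E_{0i}+U_i^\dagger\E_{i0}),\]
where $U_i^\dagger=\beta_i+\gamma_i-U_i$ and
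\[U_1=\begin{pmatrix}\beta_1&v\\0&\gamma_1\end{pmatrix},\qquad
U_2=\begin{pmatrix}\beta_2&0\\v'&\gamma_2\end{pmatrix},\qquad
U_i=\begin{pmatrix}\beta_i&0\\0&\gamma_i\end{pmatrix}\quad(i\geq3).\]
We have $U_iU_i^\dagger=U_i^\dagger U_i=\beta_i\gamma_i$. After inverting the variables
$\beta_i$ and $\gamma_i$, conjugation by $\diag(1,U_1,\dots,U_{d-1})$ turns $\rho_0(w)$ into
a $d\times d$ matrix with scalar entries and the same characteristic polynomial
as $A(w)$. By the Cayley--Hamilton theorem, $\rho_0$ is a factorization. For each
$p\in\Sigma$ the displayed matrices satisfy $U_i^\dagger U_j=0$ for all $i,j$; in case
(e) this is the relation $vv'=v'v=0$. Hence $\rho_0(p)$ is idempotent, and $\rho_0$ is
adapted to $p$ by Lemma~\ref{idempotent}.

The image of $\rho_0$ generates $M_d(M_2(\Lambda))$. It remains to show that every
factorization $\rho:W\to D$ with $\rho(\one)=1$ which is adapted to $\Sigma$ is
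obtained from $\rho_0$ by a homomorphism. We use the notation of
Lemma~\ref{peirce}. By part 3 of that lemma, $\rho(m_{\nu j})=0$. So
$\rho(p_\nu)=\rho(\tilde p_\nu)$ is idempotent, and $\rho$ is adapted to every $p_\nu$.
By (f), $\rho(m_*)=0$.

Let $x=x_i$ and $y=y_i$. By (a), only the $(0,i)$ and $(i,0)$ components of $\rho(x)$
and $\rho(y)$ can be nonzero, and $\rho(x)^2=\rho(y)^2=0$. Equation
\eqref{eq:sandwich} with $w=y$, for $p=e_0+x$ and $p=e_i+x$, gives
\[x_{0i}y_{i0}+y_{0i}x_{i0}=\rho(e_0),\qquad x_{i0}y_{0i}+y_{i0}x_{0i}=\rho(e_i).\]
So the elements $\E_{0i}=x_{0i}+y_{0i}$ and $\E_{i0}=x_{i0}+y_{i0}$ generate a system
of matrix units, and $D=M_d(D_1)$. Write
$\rho(x_i)=\epsilon_i\E_{0i}+\epsilon_i'\E_{i0}$. From $\rho(x)^2=\rho(y)^2=0$ we get
$\epsilon_i\epsilon_i'=(1-\epsilon_i)(1-\epsilon_i')=0$. Thus $\epsilon_i'=1-\epsilon_i$, and
$\epsilon_i$ is idempotent. By (b) and Lemma~\ref{peirce}(1), we have
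$\epsilon_i'\epsilon_j=\epsilon_i\epsilon_j'=0$ for $i<j$, so
$\epsilon_i=\epsilon_i\epsilon_j=\epsilon_j$. Dropping the subscripts, we obtain
\[\rho(x_i)=\epsilon\E_{0i}+\epsilon'\E_{i0},\qquad
\rho(y_i)=\epsilon'\E_{0i}+\epsilon\E_{i0}.\]

By (a), $\rho(b(v))=b_v\E_{01}+b_v'\E_{10}$ with $b_v,b_v'\in D_1$ linear in $v\in V$.
Equation \eqref{eq:sandwich} with $w=b(v)$, for $p=e_0+x_1$ and $p=e_0+y_1$, gives
$b_v\epsilon'+\epsilon b_v'=b_v\epsilon+\epsilon'b_v'=0$. Adding these, $b_v'=-b_v$. In the
same way $\rho(c(v))=c_v(\E_{02}-\E_{20})$.

For the vectors $e_0+\xi$ in (c), (d) and (e), Lemma~\ref{peirce}(1) says that
$\xi_{10}\xi_{02}=\xi_{20}\xi_{01}=0$. In case (c) this means that
$b_v\in\epsilon D_1\epsilon'$ and $c_v\in\epsilon'D_1\epsilon$. In case (d) it then means that
$b_1c_1=\epsilon$ and $c_1b_1=\epsilon'$. Therefore $D_1=M_2(D_2)$, with
\[\epsilon=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad
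b_v=\begin{pmatrix}0&\bar b(v)\\0&0\end{pmatrix},\qquad
c_v=\begin{pmatrix}0&0\\\bar c(v)&0\end{pmatrix}\]
for unital linear maps $\bar b,\bar c:V\to D_2$. Case (e) now reads
$\bar b(v)\bar c(v')=\bar c(v')\bar b(v)=0$ for $(v,v')\in\mathcal R$. The pairs
$(v_i,1-v_i)$ and $(1-v_i,v_i)$ give $\bar b(v_i)=\bar b(v_i)\bar c(v_i)=\bar c(v_i)$. So
$\bar b=\bar c$, and this map defines a homomorphism $\Lambda\to D_2$ which carries
$\rho_0$ to $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{realization}, except for its last sentence]
Take the base point $o=\one+m_*$. Identify $W/Ro$ with the span of the basis
vectors other than $m_*$, and use the corresponding coordinates. Write
$\mu_{\nu j}$ for the coordinate dual to $m_{\nu j}$, and put $\tau=\sum\alpha_i$. The
grid points lie in the chart $\tau=1$ and have distinct coordinate vectors with
entries $0$ and $1$. The quadric $\mu_{\nu1}\mu_{\nu2}$ is $1$ at $\tilde p_\nu$ and $0$
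on the rest of $\Sigma$. So the sections defined by $\Sigma$ are disjoint, and
Propositions~\ref{cover} and~\ref{computation} give everything except \condCC.

Let $d=3$. By cohomology and base change, a vector bundle $\ms N$ on $Y$ is friendly
if $H^1(Y_k,\ms N_k^\vee)=0$ for every residue field $k$ of $R$. The duals of $\cO_Y$,
$\ms A$ and $\ms A\otimes\ms A$ are iterated extensions of line bundles with classes
among
\[0,\quad H,\quad 2H,\quad 2H-E,\quad 3H-E,\quad 4H-2E.\]
The first three have no $H^1$. For the others we must show that the points of
$\Sigma$ impose independent conditions on quadrics, and hence on cubics, and that
their first order neighborhoods impose independent conditions on quartics.

The quadric $\mu_{\nu1}\mu_{\nu2}$ lets us change the value at $\tilde p_\nu$ alone. The
cubic $\mu_{\nu1}\mu_{\nu2}\mu_{\nu3}$ vanishes doubly at every other point of $\Sigma$, so
its products with linear forms let us change the $1$-jet at $\tilde p_\nu$ alone.
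We may therefore consider only the grid. Put $\mu_0=\tau-\sum\mu_{\nu j}$. For each
grid point, one of the quadrics $Q=\alpha_i\mu_0$ or $Q=\alpha_i\mu_{\nu j}$ is nonzero
there and vanishes on the rest of the grid. The quartics $Q^2$ and
$Q\lambda(\lambda-\tau)$, with $\lambda$ running through the coordinates, span the $1$-jets
at this point and vanish doubly on the rest of the grid.
\end{proof}

\section{Representations over an arbitrary base}\label{sec:reps}

\subsection{The reduced Clifford algebra}
For $\phi$ of degree $d$, let $\ms C_\phi^{\mathrm{red}}$ be the quotient of
$\ms C_\phi$ by the identities of $d\times d$ matrices. Since residue fields are now
allowed as test algebras, the argument given over a field in
\cite[Section~3]{KL} works over any base.

\begin{thm}
Let $\pi$ be proper, flat and finitely presented, let $\phi$ be finite locally free
of degree $d$, and suppose that $X\to S$ has geometrically integral fibers. Then
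$\ms C_\phi^{\mathrm{red}}$ is Azumaya of degree $d$ over its center $\ms Z$, and
$\Spec\ms Z$ represents the stack of homomorphisms from $\ms C_\phi$ to Azumaya
algebras of degree $d$.
\end{thm}
\begin{proof}
The formation of the center of a finitely generated algebra commutes with
localization, so we may assume that $S=\Spec R$. Write $C=\ms C_\phi^{\mathrm{red}}$.
For a field $k$ over $R$, a representation of $\ms C_\phi$ on $k^r$ makes
$\cO_{Y_k}^r$ the direct image of a sheaf on the integral scheme $X_k$. Hence $d$
divides $r$. By Kaplansky's theorem a simple quotient of $C$ is central simple
over a field, so its degree is a multiple of $d$. Thus $C$ satisfies the
identities of $M_d(\Z)$, and no nonzero quotient satisfies those of $M_{d-1}(\Z)$.
By the Artin--Procesi theorem \cite[Theorem~1.8.48]{Rowen}, $C$ is Azumaya of
degree $d$.

Let $D$ be Azumaya of degree $d$ over a commutative $R$-algebra $R'$. A
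homomorphism $\ms C_\phi\to D$ factors through $C$, and is irreducible on every
geometric fiber. So $C\otimes_RR'\to D$ is surjective, by Burnside's theorem and
Nakayama's lemma. It follows that $\ms Z$ maps to $R'$. The induced map
$C\otimes_{\ms Z}R'\to D$ is a surjection of Azumaya algebras of equal degree, hence
an isomorphism, and it is the only one compatible with the maps from $C$.
\end{proof}

\section{Covers of curves}\label{sec:curves}

\subsection{Hypersurface sections}\label{sec:cutting}

\begin{proof}[End of the proof of Theorem~\ref{realization}]
Let $R$ be local with residue field $k$. Consider finite locally free covers
$\phi:X\to Y$ in which $Y\subset\bP^m_R$ is smooth and projective of relative
dimension $n$, the sheaf $\Omega_{X/Y}$ is locally cyclic, and $X_k$ is
geometrically integral, geometrically normal, and generically \'etale over $Y_k$.
The cover of Section~\ref{sec:realization} is of this kind. We show that if
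$n\geq2$, we can lower $n$ by one without changing $\ms C_\phi$.

Let $\ms N$ run through $\cO_Y$, $\ms A$ and $\ms A\otimes\ms A$. By Serre duality and
Serre vanishing, $H^i(Y_k,\ms N_k^\vee(-e))=0$ for $i=0,1$ and $e\gg0$. A minimal
complex of finite free modules representing $R\Gamma(Y,\ms N^\vee(-e))$ therefore
has no terms in degrees less than $2$. Hence
\begin{equation}\label{eq:vanishing}
H^i(Y,\ms N^\vee(-e)\otimes_RM)=0\qquad\text{for $i=0,1$ and every $R$-module $M$.}
\end{equation}

Choose a closed point on each component of the branch locus in $Y_k$, and on
each component of the image of the nonsmooth locus of $X_k$. By
Lemma~\ref{bertini} there is a form of degree $e\gg0$ over $k$ which is nonzero at
these points, and which cuts out smooth divisors on $Y_k$ and on the smooth locus
of $X_k$. Lift it to $R$, and let $\phi':X'\to Y'$ be the induced cover of its zero
scheme. Then $Y'$ is a relative Cartier divisor with smooth closed fiber, so it is
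smooth over $R$. The scheme $X'_k$ is generically \'etale over $Y'_k$. It is
Cohen--Macaulay and smooth in codimension $1$, hence geometrically normal. As an
ample divisor on $X_k$ it is geometrically connected. So $\phi'$ is again of the
kind considered.

By \eqref{eq:vanishing}, restriction gives bijections
\[\Hom(\ms N,\cO_Y\otimes M)=\Hom(\ms N|_{Y'},\cO_{Y'}\otimes M)\]
for all three sheaves $\ms N$. It follows that $\ms F_\phi=\ms F_{\phi'}$. The modules
$\pi_\#\ms N$ are also unchanged, so \condCC\ is preserved by Remark~\ref{friendly}.

When we reach $n=1$, the flat projective $R$-schemes $X$ and $Y$ have smooth,
geometrically connected closed fibers. So they are smooth curves, and all their
fibers are geometrically connected.
\end{proof}

\begin{rem}
The last sentence of Theorem~\ref{realization} fails over $\Z$. A smooth
projective curve over $\Z$ has genus $0$ \cite{Fontaine}, and the Ulrich bundles
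for a map $\bP^1\to\bP^1$ of degree $d$ are the sums of copies of $\cO(d-1)$. So, for
example, $B=\Z\times\Z$ does not occur.
\end{rem}

\subsection{Double covers}
The bound $d\geq3$ is also sharp. For double covers in characteristic $0$, the next
result is closely related to the criterion of \cite{BP}.

\begin{prop}
Let $Y$ be proper over a field $k$, with $H^0(Y,\cO_Y)=k$, and let $\phi$ be finite
locally free of degree $2$. If $\ms C_\phi\neq0$, then $\ms C_\phi$ has a nonzero
finite-dimensional representation.
\end{prop}
\begin{proof}
Put $Q=\pi_\#\ms A$, with universal map $\eta:\ms A\to\cO_Y\otimes Q$. The unit and the
trace of $\ms A$ give $u\in Q$ and $T:Q\to k$ with $T(u)=2$. Choose a linear form
$\lambda$ on $\ms C_\phi$ with $\lambda(1)=1$, and define a quadratic form on $Q$ by
$q(w)=\lambda(T(w)w-w^2)$. Then $q(u)=1$ and $q(w+u)-q(w)-q(u)=T(w)$. So in the
ordinary Clifford algebra $C(q)$ we have
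\[u^2=1,\qquad(wu)^2=T(w)\,wu-q(w).\]
For a local section $a$ of $\ms A$, the functions $T(\eta(a))$ and $q(\eta(a))$ are the
trace and norm of $a$. Since $\ms A$ locally has a basis of the form $1,a$, the map
$a\mapsto\eta(a)u$ is a homomorphism $\ms A\to\cO_Y\otimes C(q)$. Thus $\ms C_\phi$ acts on
$C(q)$, which has dimension $2^{\dim Q}$.
\end{proof}

The Leavitt algebra, with generators $s_1,s_2,s_1^*,s_2^*$ and relations
$s_i^*s_j=\delta_{ij}$ and $s_1s_1^*+s_2s_2^*=1$, is nonzero and has an involution. Each
of its modules $M$ satisfies $M\cong M^2$ as a vector space. So it is not Morita
equivalent to the Clifford algebra of such a double cover.

\subsection{Ulrich bundles for triple covers}
Let $\phi$ be a cover of smooth, projective, geometrically connected curves over a
field. By \cite[Proposition~3.0.4]{KL}, the stack of Ulrich bundles of rank $r$ on
$X$ is the stack of representations of $\ms C_\phi$ of dimension $dr$.

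\begin{cor}
Every affine scheme $Z$ of finite type over a field is the coarse moduli space of
Ulrich bundles of rank $12$ for some triple cover of smooth projective curves.
\end{cor}
\begin{proof}
Write $Z=\Spec B$ and choose $\phi$ with $\ms C_\phi=M_{36}(B)$. By Morita equivalence,
a family of representations of dimension $36$ is a line bundle with an action of
$B$. The stack of these is $Z\times\mathrm B\mathbf G_m$.
\end{proof}

\begin{cor}
There is no algorithm which decides, from the equations of a triple cover of
smooth, projective, geometrically connected curves over $\Q$, whether it has a
nonzero Ulrich bundle.
\end{cor}
\begin{proof}
Let $G$ be a finitely presented group with generators $g_1,\dots,g_r$. Give $\Q[G]$
the involution $g^*=g^{-1}$. Form $B$ by adjoining noncommuting generators
$y_i,y_i^*$ subject to
\[\sum(g_i-1)y_i=1,\qquad\sum y_i^*(g_i^{-1}-1)=1.\]
The group $G$ acts nontrivially on any nonzero $B$-module. If such a module is
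finite-dimensional, then $G$ has a nontrivial finite quotient, because finitely
generated linear groups are residually finite. Conversely, a nontrivial finite
quotient of $G$ has a nontrivial irreducible rational representation $M$. Then
$\sum(g_i-1)M=M$ and $M^G=0$, so the two equations can be solved in
$\operatorname{End}(M)$. Thus $B$ has a nonzero finite-dimensional module if and
only if $G$ has a nontrivial finite quotient. Bridson and Wilton
\cite[Theorem~A]{BW} proved that the latter property is undecidable.

It remains to find from $G$, effectively, a cover with $\ms C_\phi\cong M_{36}(B)$.
Triple covers of the stated kind can be enumerated. A finite presentation of each
$\ms C_\phi$ can be computed from the global sections of $\ms A^\vee$ and
$\ms A^\vee\otimes\ms A^\vee$. Isomorphisms between finitely presented $\Q$-algebras can
also be enumerated. A search through all covers and isomorphisms terminates, by
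Theorem~\ref{realization}.
\end{proof}

\appendix

\section{A Bertini theorem for covers}\label{sec:bertini}

\subsection{Smooth sections over any field}
Over finite fields we follow the closed point sieve of Poonen \cite{Poonen}. His
Theorem~1.2 says the following for a smooth quasi-projective $Y$ of dimension $n$
over $\mathbf F_q$. Prescribe a set of allowed $1$-jets at each of finitely many
closed points, and require a smooth section everywhere else. The forms meeting
these conditions have density equal to the product, over all closed points, of
the proportions of allowed $1$-jets.

\begin{lem}\label{bertini}
Let $Y\subset\bP^m_k$ be smooth and projective of pure dimension $n\geq2$. Let
$\phi:X\to Y$ be finite, flat and generically \'etale of degree $d$, with
$\Omega_{X/Y}$ locally cyclic. Let $U$ be the smooth locus of $X$, and $T$ a finite set
of closed points of $Y$. For all $e\gg0$ there is a form $f$ of degree $e$, nonzero
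on $T$, whose zero schemes on $Y$ and on $U$ are smooth of dimension $n-1$.
\end{lem}
\begin{proof}
Let $\Delta\subset Y$ be the branch locus and $U_1\subset U$ the ramification locus. Both
have dimension at most $n-1$, and $d\phi$ has rank $n-1$ along $U_1$. If the section
of $Y$ is smooth, then the section of $U$ is smooth outside $U_1$. So we must also
arrange that $\phi^*f\notin\mathfrak m_u^2$ for all $u\in U_1$.

At a geometric point $u\in U_1$, the condition $\phi^*f\in\mathfrak m_u^2$ has
codimension $n>\dim U_1$. If $k$ is infinite, a general form therefore works.

Let $k=\mathbf F_q$, of characteristic $\ell$. Call $f$ \emph{bad} at a closed point
$P\in Y$ if $f\in\mathfrak m_P^2$, or $\phi^*f\in\mathfrak m_u^2$ for some $u\in U_1$ over
$P$, or $P\in T$ and $f(P)=0$. The proportion of bad $1$-jets is always less than
$1$. For $P\notin T$, it is $q^{-(n+1)\deg P}$ off $\Delta$, and at most $dq^{-n\deg P}$
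on $\Delta$. These proportions have a finite sum, so the product $\delta$ of their
complements is positive. For every large $r$, by Poonen's theorem, the forms
which cut $Y$ smoothly and are not bad at any point of degree less than $r$ have
density at least $\delta$. Fix such an $r$, exceeding the degrees of the points of
$T$, with
\[\sum_{P\in\Delta,\ \deg P\geq r}dq^{-n\deg P}<\delta/2.\]
If $(n+1)\deg P\leq e$, then forms of degree $e$ surject onto the $1$-jets at $P$
\cite[Lemma~2.1]{Poonen}. So the proportion of forms which are bad at some
$P\in\Delta$ with $r\leq\deg P\leq e/(n+1)$ is less than $\delta/2$.

It remains to show that, with probability tending to $1$, there is no $u\in U_1$
with $\deg\phi(u)>e/(n+1)$ and $\phi^*f\in\mathfrak m_u^2$. We may work on one of finitely
many affine opens of $U$. Choose these to lie over standard charts, and to carry
derivations $D_1,\dots,D_{n-1}$ with $D_it_j=\delta_{ij}$ for some $n-1$ of the affine
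coordinates $t_j$. Write the dehomogenized form as
\[f=f_0+g_1^\ell t_1+\dots+g_{n-1}^\ell t_{n-1}+h^\ell,\]
with $\deg f_0\leq e$ and $\deg g_i,\deg h\leq e'=\lfloor(e-1)/\ell\rfloor$. Choose
$f_0,g_1,\dots,g_{n-1},h$ uniformly at random, in this order. Then $f$ is uniformly
distributed, and $D_if=D_if_0+g_i^\ell$.

By B\'ezout's theorem, $Z_i=U_1\cap\{D_1f=\dots=D_if=0\}$ has $O(e^i)$ irreducible
components. Since $\phi$ is finite, on each component of positive dimension some
affine coordinate of $\bP^m$ is transcendental over $k$. So $D_{i+1}f$ vanishes on
that component with probability at most $q^{-e'}$. Hence, with probability
$1-o(1)$, the set $Z_{n-1}$ consists of $O(e^{n-1})$ points. If one of them lies over
a point $P$ with $\deg P>e/(n+1)$, then the choice of $h$ gives $f(P)=0$ with
probability at most $q^{-\min(e',\,e/(n+1))}$ \cite[Lemma~2.5]{Poonen}. The sum of
these probabilities tends to $0$.
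\end{proof}

\begin{thebibliography}{Woo11}

\bibitem[AK80]{AK}
A.~B. Altman and S.~L. Kleiman, \emph{Compactifying the Picard scheme},
Adv. Math. \textbf{35} (1980), 50--112.

\bibitem[BP26]{BP}
I.~Biswas and J.~Pine, \emph{On the triviality of direct image of coherent
sheaves}, arXiv:2601.20460.

\bibitem[BW15]{BW}
M.~R. Bridson and H.~Wilton, \emph{The triviality problem for profinite
completions}, Invent. Math. \textbf{202} (2015), 839--874.

\bibitem[Fon85]{Fontaine}
J.-M. Fontaine, \emph{Il n'y a pas de vari\'et\'e ab\'elienne sur $\mathbf Z$},
Invent. Math. \textbf{81} (1985), 515--538.

\bibitem[JR52]{JR}
N.~Jacobson and C.~E. Rickart, \emph{Homomorphisms of Jordan rings of
self-adjoint elements}, Trans. Amer. Math. Soc. \textbf{72} (1952), 310--322.

\bibitem[KL15]{KL}
D.~Krashen and M.~Lieblich, \emph{The Clifford algebra of a finite morphism},
arXiv:1509.07195.

\bibitem[MM26]{MM}
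S.~Mondal and A.~Mukherjee, \emph{On relative Ulrich bundles and generalized
Clifford algebras}, arXiv:2604.01611.

\bibitem[Pap00]{Papp}
C.~J. Pappacena, \emph{Matrix pencils and a generalized Clifford algebra},
Linear Algebra Appl. \textbf{313} (2000), 1--20.

\bibitem[Poo04]{Poonen}
B.~Poonen, \emph{Bertini theorems over finite fields}, Ann. of Math. (2)
\textbf{160} (2004), 1099--1127.

\bibitem[Rob69]{Roby}
N.~Roby, \emph{Alg\`ebres de Clifford des formes polynomes}, C. R. Acad. Sci.
Paris S\'er. A \textbf{268} (1969), 484--486.

\bibitem[Row80]{Rowen}
L.~H. Rowen, \emph{Polynomial identities in ring theory}, Academic Press, 1980.

\bibitem[Vak06]{Vakil}
R.~Vakil, \emph{Murphy's law in algebraic geometry: badly-behaved deformation
spaces}, Invent. Math. \textbf{164} (2006), 569--590.

\bibitem[Woo11]{Wood}
M.~M. Wood, \emph{Rings and ideals parameterized by binary $n$-ic forms},
J. Lond. Math. Soc. (2) \textbf{83} (2011), 208--231.

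\end{thebibliography}

\end{document}
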